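\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LSL}{\mathcal{L}_{SL_2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Sharp volume bounds for $SL_2$ Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor and for all $\delta\leq\lambda\leq 1$, how small a union of $\delta$-cubes can be if it meets each line of a two-dimensional family of $SL_2$ lines in length at least $\lambda$. In particular, the $\delta$-neighborhood of an $SL_2$ Kakeya set has volume $\gtrsim(\log 1/\delta)^{-2}$, and this bound is best possible. Earlier estimates lost a factor $\delta^\eps$. The result comes from an endpoint $L^{3/2}$ inequality for restricted projections of positive measures. To prove it, we split a measure into sheets, apply decoupling over ranges of scales that are controlled by the density of the measure, and add up these ranges using the heat flow.
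\end{abstract}

\maketitle

\section{Introduction}

Let $\LSL$ be the family of lines $\ell_{(a,b,c,d)}=(a,b,0)+\operatorname{span}(c,d,1)$ in $\RR^3$ with $ad-bc=1$. We regard $\LSL$ as a subset of $\RR^4$, with the Euclidean metric. A set $L\subset\LSL$ obeys the \emph{two-dimensional ball condition} at scale $\delta$ if
\begin{equation}\label{ball}
\#(L\cap B)\leq (r/\delta)^2\quad\text{for every ball $B$ of radius } r\in[\delta,1].
\end{equation}
Suppose that $L\subset B(0,R)$ obeys \eqref{ball}, and that $E\subset B(0,R)$ is a union of $\delta$-cubes meeting each line of $L$ in length at least $\lambda$. Katz, Wu, and Zahl \cite{KWZ} proved that for small $\delta$,
\begin{equation}\label{KWZbound}
|E|\geq\delta^\eps\lambda^{M}(\delta^2\#L),\qquad M=M(\eps).
\end{equation}
It follows that Kakeya sets made from $SL_2$ lines have dimension $3$, as was also shown by F\"assler and Orponen \cite{FO}. Harris \cite{Ha} proved \eqref{KWZbound} with $M=4$, and showed that it fails for $M<3$. Green, Harris, and Ou \cite{GHO} obtained $M=3$. All of these results lose a factor $\delta^\eps$. We remove this loss and find the exact order of magnitude. Define
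\[
\Phi(\lambda,\delta)=\lambda\delta+\frac{\lambda^3}{\log^2(2+\lambda^2/\delta)}.
\]

\begin{thm}\label{mainThm}
Let $0<\delta\leq 1/2$ and $\delta\leq\lambda\leq 1$.
\begin{itemize}
\item[(A)] Let $R\geq 1$, and let $L\subset\LSL\cap B(0,R)$ satisfy \eqref{ball}. If $E\subset B(0,R)$ is a union of $\delta$-cubes with $|\ell\cap E|\geq\lambda$ for each $\ell\in L$, then
\begin{equation}\label{mainBound}
|E|\geq c\,\Phi(\lambda,\delta)\,(\delta^2\#L),
\end{equation}
where $c>0$ depends only on $R$.
\item[(B)] There are $L$ and $E$ as in (A), with $R=10$, such that the lines of $L$ have $\delta$-separated directions, $\#L\sim\delta^{-2}$, and $|E|\lesssim\Phi(\lambda,\delta)$. The implicit constants are absolute.
\end{itemize}
\end{thm}

Part (A) follows from a maximal estimate. Write $N_r(X)$ for the $r$-neighborhood of $X$, and put $m_L=\sum_{\ell\in L}\mathbf 1_{N_{2\delta}(\ell)}$.

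\begin{thm}\label{maxThm}
For each $R\geq 1$ there is a constant $C$ with the following property. If $0<\delta\leq 1/2$ and $L\subset\LSL\cap B(0,R)$ satisfies \eqref{ball}, then for all $H\geq 1$,
\begin{equation}\label{truncMax}
\int_{B(0,R)}(m_L-CH)_+^{3/2}\leq C\log\Big(2+\frac1{H\delta}\Big)(\delta^2\#L).
\end{equation}
Moreover,
\begin{equation}\label{fullMax}
\int_{B(0,R)}m_L^{3/2}\leq C\log(1/\delta)\,(\delta^2\#L).
\end{equation}
\end{thm}

\noindent{\bf Remarks}.\\
1. Let $K$ be a compact set that contains a unit segment of an $SL_2$ line in each direction from a nonempty open set. Taking $\lambda=1$ in Theorem \ref{mainThm} gives
\[
|N_\delta(K)|\gtrsim_K(\log 1/\delta)^{-2}.
\]
For each $\delta$, the construction in Section \ref{sharpSec} gives a set of this kind for which the reverse inequality holds with an absolute constant. It also shows that the logarithm in \eqref{fullMax} is sharp.

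\medskip

\noindent 2. For $\lambda\leq\delta^{1/2}$ we have $\Phi\sim\lambda\delta$, and \eqref{mainBound} is elementary. The content of (A) lies in the range $\lambda>\delta^{1/2}$.

\medskip

\noindent 3. The ball condition can be dropped if the logarithm in \eqref{fullMax} is replaced by an energy of $L$. See Remark \ref{noBall}.

\subsection{Restricted projections and the Wolff energy}
Identify $p=(p_0,p_1,p_2)\in\RR^3$ with the polynomial $p(t)=p_0+p_1t+p_2t^2$, and define
\[
\pi_t\colon\RR^3\to\RR^2,\qquad \pi_t(p)=(p(t),p'(t)).
\]
The kernel of $\pi_t$ is the light ray spanned by $(t^2,-2t,1)$. Up to linear changes of coordinates, these are the restricted projections studied by Gan, Guo, Guth, Harris, Maldague, and Wang \cite{GGGHMW}. Their connection with $SL_2$ lines comes from \cite{Liu,FO}. For a positive measure $\mu$, define
\[
\cE(\mu)=\int\!\!\int_0^\infty\Big(\frac{\mu(B(p,r))}{r^2}\Big)^{1/2}\frac{dr}{r}\,d\mu(p).
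\]
This is one of the energies of Hedberg and Wolff \cite{HW}.

\begin{thm}\label{energyThm}
Let $\mu$ be a finite, positive, compactly supported Borel measure on $\RR^3$ with $\cE(\mu)<\infty$. Then the pushforward $\pi_t\mu$ lies in $L^{3/2}(\RR^2)$ for a.e.~$t\in[0,1]$, and
\[
\int_0^1\|\pi_t\mu\|_{3/2}^{3/2}\,dt\lesssim\cE(\mu).
\]
\end{thm}

The absolute continuity and $L^p$ results of \cite{GGGHMW,Ha,GHO} assume that $\mu(B(p,r))\lesssim r^\alpha$ for some $\alpha>2$. Theorem \ref{energyThm} also applies in the critical dimension. For instance, it is enough that $\mu(B(p,r))\lesssim r^2|\log r|^{-2-\eps}$ for small $r$.

\subsection{Logarithmic bounds and the Kakeya conjecture}
In the plane, the least area of the $\delta$-neighborhood of a Kakeya set is comparable to $(\log1/\delta)^{-1}$, by work of C\'ordoba \cite{Co} and Keich \cite{Ke}. In $\RR^3$, Wang and Zahl \cite{WZ} proved the Kakeya set conjecture. A recent preprint \cite{OAI} proves the maximal conjecture, which gives \eqref{KWZbound} with $M=3$ for arbitrary direction-separated lines. These estimates also lose $\delta^\eps$.

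In the opposite direction, Fern\'andez-Delgado and de la Salle \cite{FS}, and Altaf \cite{Al}, constructed Kakeya sets in $\RR^3$ whose $\delta$-neighborhoods have volume $O((\log1/\delta)^{-2})$. This is conjectured to be optimal; see \cite{FS}. Theorem \ref{mainThm} proves the conjectured lower bound for $SL_2$ Kakeya sets, and shows that it is already attained within this class. We do not prove it for general Kakeya sets. Our argument depends on describing the lines by the three-dimensional vector space of quadratic polynomials.

\subsection{A sketch of the proof}
After a change of coordinates, the slices of $m_L$ are controlled by the projections $\pi_t\mu$ of a measure $\mu$ built from $L$. The logarithm in \eqref{fullMax} counts the dyadic frequencies between $1$ and $1/\delta$. Each frequency must therefore be estimated with no loss at all. We rescale so that the frequency is $1$.

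\subsubsection{Planks of low density}
As in \cite{PS,GGGHMW}, we decompose $\hat\mu$ according to the distance $\sigma^2$ from the light cone. The resulting pieces $P_I\mu$ are indexed by dyadic intervals $I$ of length $\sigma$, and are roughly constant on planks of dimensions $1\times\sigma^{-1}\times\sigma^{-2}$. Littlewood--Paley theory reduces the problem to the bound
\begin{equation}\label{sketchBound}
\sum_I\int_{X_I}|P_I\mu|^2\lesssim\kappa^{\gamma}\mu(\RR^3)\quad\text{for some }\gamma>1/2,
\end{equation}
where $X_I$ is the union of the planks on which $\mu$ has density at most $\kappa$. Plancherel's theorem gives $\gamma=0$. A weighted form of decoupling gives $\gamma=2/3$, but it loses $\sigma^{-\eps}$ and treats only one $\sigma$ at a time. The new work lies in overcoming these two defects.

\subsubsection{Sheets}
A roughly two-dimensional measure cannot place much mass on the intersections of dense planks that point in different directions. We use this to split $\mu$ into \emph{sheets}, each of which has its own direction. The sheets whose direction is at distance $2^n\sigma$ from $I$ have density $O(2^{-n/8})$ on the planks belonging to $I$. To estimate their contribution, we only need to decouple an interval into $2^n$ pieces. This costs $2^{\eps n}$, and the low density pays for it.

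\subsubsection{Summing over $\sigma$}
On one sheet, the different values of $\sigma$ correspond to a Littlewood--Paley decomposition in fixed coordinates. We sum over them by following the $L^{1+\eps}$ norm of the sheet along an anisotropic heat flow. This step uses the positivity of $\mu$.

\medskip

Several of the tools are adapted from elsewhere. Lemma \ref{weightedDec} is a variant of refined decoupling \cite{GIOW,GGGHMW}, in a weighted form like those of \cite{CIW,CLPY}. The selection of sheets is modeled on the selection of trees in Fefferman's proof of Carleson's theorem \cite{Fe}, and on the regular shadings of \cite{KWZ}. The use of semigroups and maximal function weights to estimate square functions is classical \cite[Chapter IV]{St}. The example in Section \ref{sharpSec} adapts the planar construction in \cite{Ke}. The only external results needed for Theorems \ref{mainThm}--\ref{energyThm} are cone decoupling, the Marcinkiewicz multiplier theorem, and the strong maximal theorem.

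\section{Geometric lemmas}

We write $X\lesssim Y$ if $X\leq CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The constant may depend on $R$ when $R$ is present, and on any parameter shown as a subscript. We write $\|\mu\|$ for the total variation of a measure, and we identify absolutely continuous measures with their densities. The Fourier transform is $\hat f(\xi)=\int e^{-i\xi\cdot p}f(p)\,dp$.

\subsection{Lines and quadratic polynomials}
Define $\Psi(x,y,z)=(x,\,z-xy,\,-2y)$. This is a polynomial diffeomorphism of $\RR^3$ with Jacobian $2$. For $\ell=\ell_{(a,b,c,d)}\in\LSL$ with $c\neq0$, put
\[
p_\ell(t)=(-a+2t-dt^2)/c.
\]

\begin{lem}\label{coordLem}
We have $\Psi(\ell)=\{(t,\pi_t(p_\ell))\colon t\in\RR\}$. The map $\ell\mapsto p_\ell$ is bilipschitz on $\LSL\cap B(0,R)\cap\{|c|\geq 1/(2R)\}$, with constant depending only on $R$.
\end{lem}
\begin{proof}
The point of $\ell$ with $x=t$ has $z=(t-a)/c$ and $y=(dt-1)/c$. Hence $z-xy=p_\ell(t)$ and $-2y=p_\ell'(t)$. The inverse of $\ell\mapsto p_\ell$ is given by
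\begin{equation}\label{inverse}
c=2/p_1,\quad a=-cp_0,\quad d=-cp_2,\quad b=(ad-1)/c.
\end{equation}
On the sets in question all coordinates are bounded, and $|c|$ and $|p_1|$ are bounded below. So both maps are Lipschitz.
\end{proof}

\subsection{Planks and boxes}
Let $\cI_k$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-k}$, and let $t_I$ be the left endpoint of $I$. Define the norm $\|p\|_I=\sup_{t\in I}|p(t)|$. By Taylor's formula and the equivalence of norms on $\RR^3$,
\begin{equation}\label{normEq}
\|p\|_I\sim|p(t)|+|I||p'(t)|+|I|^2|p_2|\quad\text{whenever }\operatorname{dist}(t,I)\leq4|I|.
\end{equation}
We also have $\|p\|_I\leq2|p|$, and
\begin{equation}\label{normComp}
\|p\|_I\leq\|p\|_J\lesssim(|J|/|I|)^2\|p\|_I\quad\text{for }I\subset J.
\end{equation}
The \emph{plank} $B_I(p,r)=\{q\colon\|q-p\|_I\leq r\}$ has volume $\sim r^3|I|^{-3}$.

A \emph{$k$-box with direction $t\in[0,1)$} is a set of the form
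\[
\{p\colon(p(t),\,2^{-k}p'(t),\,4^{-k}p_2)\in z+[0,1)^3\},\qquad z\in\ZZ^3.
\]
It has volume $8^k$. For fixed $t$, the $k$-boxes partition $\RR^3$, and these partitions are nested as $k$ varies. If $t\in I\in\cI_k$, then a $k$-box with direction $t$ and a plank $B_I(p,1)$ can each be covered by $O(1)$ translates of the other.

To handle Schwartz tails we use the weights
\[
\omega_{I,N}(p)=|I|^3(1+\|p\|_I)^{-N},\qquad\omega_I=\omega_{I,10}.
\]
For $N\geq 4$ they have integral $\sim_N 1$. For every positive measure $\nu$,
\begin{equation}\label{slow}
(\nu*\omega_{I,N})(p+q)\leq(1+\|q\|_I)^N(\nu*\omega_{I,N})(p).
\end{equation}
In particular,
\begin{equation}\label{absorb}
\omega_{J,20}*\omega_I\lesssim\omega_I\quad\text{if }\|\cdot\|_I\lesssim\|\cdot\|_J.
\end{equation}
If $\nu(B_I(p,1))\leq A|I|^{-3}$ for every $p$, then $\nu*\omega_I\lesssim A$.

\begin{defn}
A positive, compactly supported Borel measure $\mu$ on $\RR^3$ is \emph{admissible} if $\mu(B(p,r))\leq r^{9/4}$ for all $p\in\RR^3$ and all $r\geq1$.
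\end{defn}

Comparing volumes shows that $B_I(p,r)$ is covered by $O(|I|^{-3})$ Euclidean balls of radius $r$. An admissible measure therefore satisfies
\begin{equation}\label{adm}
\mu(B_I(p,r))\lesssim r^{9/4}|I|^{-3}\quad(r\geq1),\qquad\mu*\omega_I\lesssim1,\qquad\mu(X)\lesssim|N_1(X)|.
\end{equation}

\subsection{Frequency regions and Whitney pairs}
The coordinates dual to $(p(t),p'(t),p_2)$ are
\[
\eta_0=\xi_0,\qquad\eta_1=\xi_1-t\xi_0,\qquad\eta_2=\xi_2-2t\xi_1+t^2\xi_0.
\]
We call them the \emph{$t$-coordinates} of $\xi$. For every $t$,
\[
Q(\xi):=\xi_1^2-\xi_0\xi_2=\eta_1^2-\eta_0\eta_2.
\]
Define
\begin{align*}
\Gamma_I(C)&=\{\xi\colon C^{-1}\leq|\xi_0|\leq C,\ |\xi_1/\xi_0-t_I|\leq C|I|,\ |Q(\xi)|\leq C|I|^2\},\\
\Theta_I&=\Gamma_I(8)\cap\{Q\geq|I|^2/8\}.
\end{align*}
For dyadic $I\subset J$ we have $\Gamma_I(8)\subset\Gamma_J(8)$. In the \emph{normalized coordinates} $(\eta_0,\eta_1/|I|,\eta_2/|I|^2)$, taken at $t=t_I$, the sets $\Gamma_I(C)$ and $\Theta_I$ are compact and independent of $I$.

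For $|I|\leq1/2$, let $P_I$ be a Fourier multiplier whose symbol is a fixed real, smooth function of the normalized coordinates. We choose the symbol to be supported in $\Theta_I$, and to equal $1$ on
\begin{equation}\label{symbolOne}
\{1/2\leq|\xi_0|\leq2,\ |\xi_1/\xi_0-t_I|\leq5|I|,\ |I|^2/4\leq Q\leq4|I|^2\}.
\end{equation}
For $I=[0,1)$, let $P_I$ have a symbol in $C_c^\infty(\RR^3)$ that equals $1$ on $B(0,20)$. In both cases the kernel of $P_I$ is $O_N(\omega_{I,N})$ for every $N$.

Two dyadic intervals of equal length are \emph{neighbors} if their closures meet. For $0\leq n<k$, let $\cW_{k,n}$ consist of the pairs $(J,J')\in\cI_{k-n}\times\cI_{k-n}$ whose parents are neighbors, with the extra requirement when $n\geq1$ that $J$ and $J'$ are not neighbors. For fixed $k\geq1$, the squares $J\times J'$ with $(J,J')\in\bigcup_n\cW_{k,n}$ partition $[0,1)^2$. Each interval occurs in $O(1)$ pairs of $\cW_{k,n}$. By \eqref{normEq}, $\|\cdot\|_J\sim\|\cdot\|_{J'}$ for every such pair.

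\begin{lem}\label{freqLem}
Let $(J,J')\in\cW_{k,n}$, let $I\in\cI_k$ with $I\subset J'$, and let $t\in J$. Then the $t$-coordinates of every $\xi\in\Theta_I$ satisfy
\[
|\eta_0|\leq8,\qquad|\eta_1|+|\eta_2|^{1/2}\sim|J|.
\]
\end{lem}
\begin{proof}
We have $|I|+|t-t_I|\sim|J|$ and $|\eta_0|\sim1$. Also
\[
\eta_1/\eta_0=t_I-t+O(|I|),\qquad\eta_1^2-\eta_0\eta_2\sim|I|^2.
\]
These relations give $|\eta_1|\lesssim|J|$ and $|\eta_2|\lesssim|J|^2$. They also give $|I|\lesssim|\eta_1|+|\eta_2|^{1/2}$ and $|t-t_I|\lesssim|\eta_1|+|I|$, which is the lower bound.
\end{proof}

\subsection{Splitting a measure into sheets}
The next lemma contains the main geometric idea. In it, $k$ indexes the size of the planks, and $l$ indexes a density threshold $2^{-l}$.

\begin{lem}\label{sheetLem}
Let $\mu$ be admissible and let $k_*\geq1$. We can write $\mu=\mu^g+\mu^b$, where $\mu^g,\mu^b\geq0$ and $\|\mu^b\|\leq\|\mu\|/4$, so that the following holds. For each $l\geq0$ there is a finite family $\cS_l$ of disjoint Borel sets, called sheets. Each sheet $S$ has a direction $t_S\in[0,1)$ and measures $0\leq\mu_{S,k}\leq\mu|_S$, $1\leq k\leq k_*$. For each such $k$,
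\begin{equation}\label{sheetSum}
\mu^g=\sum_{l\geq0}\sum_{S\in\cS_l}\mu_{S,k}.
\end{equation}
Write $\mu_{l,J,k}=\sum_{S\in\cS_l,\ t_S\in J}\mu_{S,k}$. Then:
\begin{itemize}
\item[(i)] $\sum_{k<k_*}\|\mu_{S,k+1}-\mu_{S,k}\|\leq2\mu(S)$ for each sheet $S$.
\item[(ii)] If $J$ is dyadic with $|J|\geq2^{-k}$ and $p\in\RR^3$, then $O(4^l)$ sheets $S\in\cS_l$ satisfy both $t_S\in J$ and $\mu_{S,k}(B_J(p,1))>0$.
\item[(iii)] If $(J,J')\in\cW_{k,n}$ and $I\in\cI_k$ with $I\subset J'$, then $\mu_{l,J,k}*\omega_I\lesssim2^{-(l+n)/8}$.
\end{itemize}
The implicit constants are absolute.
\end{lem}

\begin{proof}
\noindent{\bf Step 1: Selecting the sheets.}
We construct each family $\cS_l$ separately, starting with all points of $\RR^3$ unused. Go through the values $k=k_*,k_*-1,\ldots,1$. At stage $k$, suppose there is a $k$-box $T$, with any direction, whose unused points have measure at least $2^{-l}|T|$. Declare the set $S$ of these points to be a sheet, and mark them as used. Put $T_S=T$ and $k_S=k$, and let $t_S$ be the direction of $T$. Repeat until there is no such $k$-box, and then go to the next stage. The process ends because $\mu$ is finite.

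Let $k_l(p)=k_S$ if $p\in S\in\cS_l$, and let $k_l(p)=0$ if $p$ lies in no sheet of $\cS_l$. By construction, for $1\leq k\leq k_*$,
\begin{equation}\label{leftover}
\mu(T\cap\{k_l<k\})<2^{-l}|T|\quad\text{for every $k$-box }T.
\end{equation}

\medskip
\noindent{\bf Step 2: Removing bad points.}
Let $S\in\cS_l$. Call a box $T\subset T_S$ with direction $t_S$ \emph{light} if $\mu(S\cap T)<2^{-2l-3}|T|$. A point of $S$ is \emph{bad} if it lies in a light box. The maximal light boxes are disjoint, so the bad points of $S$ have measure at most $2^{-2l-3}|T_S|\leq2^{-l-3}\mu(S)$. Let $\mu^b$ be the restriction of $\mu$ to the points that are bad for some sheet of some $\cS_l$, and put $\mu^g=\mu-\mu^b$. Summing over $S$ and $l$ gives $\|\mu^b\|\leq\|\mu\|/4$.

\medskip
\noindent{\bf Step 3: The measures $\mu_{S,k}$.}
Let $l(p,k)$ be the least $l$ for which $k_l(p)\geq k$. By \eqref{leftover}, it is finite for $\mu$-a.e.~$p$. For $S\in\cS_l$, define
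\[
\mu_{S,k}=\mu^g|_{\{p\in S\colon l(p,k)=l\}}.
\]
Then \eqref{sheetSum} holds. Since $l(p,k)$ is nondecreasing in $k$, the set $\{k\colon l(p,k)=l\}$ is an interval of integers. This proves (i).

Note that $\mu_{S,k}=0$ unless $k\leq k_S$. Together with the removal of the bad points, this shows the following. If $k'\leq k$ and $T$ is a $k'$-box with direction $t_S$, then
\begin{equation}\label{heavy}
\mu_{S,k}(T)>0\quad\Longrightarrow\quad\mu(S\cap T)\gtrsim4^{-l}|T|.
\end{equation}
Apply this with $2^{-k'}=|J|$. Each sheet counted in (ii) has $\mu(S\cap B_J(p,C))\gtrsim4^{-l}|J|^{-3}$. These sheets are disjoint, and $\mu(B_J(p,C))\lesssim|J|^{-3}$ by \eqref{adm}. This proves (ii).

\medskip
\noindent{\bf Step 4: Proof of (iii).}
Let $B=B_I(p,1)$. If $l\geq1$, then $\mu_{l,J,k}$ is carried by $\{k_{l-1}<k\}$. So \eqref{leftover} gives
\begin{equation}\label{firstDensity}
\mu_{l,J,k}(B)\lesssim2^{-l}8^k.
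\end{equation}
For $l=0$ this follows from \eqref{adm}. We have proved (iii) when $n=0$.

Now let $n\geq1$. Consider the pairs $(S,T)$ in which $S\in\cS_l$, $t_S\in J$, and $T$ is a $k$-box with direction $t_S$ satisfying $\mu_{S,k}(T\cap B)>0$. By \eqref{normComp}, all of these boxes lie in $B_J(p,C4^n)$. By \eqref{adm}, this plank has measure
\[
\lesssim4^{9n/4}8^{k-n}=2^{3n/2}8^k.
\]
The sets $S\cap T$ are disjoint, and by \eqref{heavy} each has measure $\gtrsim4^{-l}8^k$. Hence there are $O(4^l2^{3n/2})$ pairs.

Fix one pair. The difference $q$ of two points of $N_1(T\cap B)$ satisfies
\[
|q(t_I)|\lesssim1,\qquad|q'(t_I)|\lesssim2^k,\qquad|q(t_S)|\lesssim1.
\]
Once $q(t_I)$ and $q'(t_I)$ are fixed, the last inequality confines $q_2$ to an interval of length $O(|t_S-t_I|^{-2})=O(4^{k-n})$. Thus $\mu(T\cap B)\lesssim|N_1(T\cap B)|\lesssim4^{-n}8^k$. Summing over the pairs, we obtain
\begin{equation}\label{secondDensity}
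\mu_{l,J,k}(B)\lesssim4^l2^{-n/2}8^k.
\end{equation}
The geometric mean of \eqref{firstDensity} and \eqref{secondDensity}, with weights $3/4$ and $1/4$, is $2^{-l/4-n/8}8^k$. Since $p$ was arbitrary, (iii) follows.
\end{proof}

\section{Weighted decoupling bounds, and their consequences}

We use the cone decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD} in the following form.

\begin{thm}\label{BDThm}
Let $J\subset[0,1)$ be a dyadic interval, and let $D\geq1$ be a power of $2$. For each dyadic $I\subset J$ of length $|J|/D$, let $F_I$ have Fourier support in $\Gamma_I(16)$. Then for every $\eps>0$,
\[
\Big\|\sum_IF_I\Big\|_6^2\leq C_\eps D^\eps\sum_I\|F_I\|_6^2.
\]
\end{thm}

When $J=[0,1)$, the sets $\Gamma_I(16)$ are the usual boundedly overlapping sectors in the $O(D^{-2})$-neighborhood of the truncated cone $\{Q=0\}$. The general case reduces to this one by passing to the normalized coordinates of $J$.

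The important feature of the next lemma is that its loss depends on $n$ but not on $k$.

\begin{lem}\label{weightedDec}
Let $0\leq n<k$, $J'\in\cI_{k-n}$, and $\rho>0$. Let $U$ be a positive bounded function on $\RR^3$. For each $I\in\cI_k$ with $I\subset J'$, let $X_I$ be a measurable set on which $U*\omega_I\leq\rho$. Then for all $g\in L^2$ and $\eps>0$,
\[
\sum_{I\subset J'}\int_{X_I}|P_Ig|^2\lesssim_\eps2^{\eps n}\rho^{2/3}\int|g|^2U^{-2/3}.
\]
\end{lem}

\begin{proof}
Put $h_I=\mathbf 1_{X_I}P_Ig$, $F_I=P_Ih_I$, and $\Sigma=\sum_I\|h_I\|_2^2$. For dyadic $J\subset J'$ with $|J|\geq 2^{-k}$, put $F_J=\sum_{I\subset J}F_I$. This function has Fourier support in $\Gamma_J(8)$. Since $\Sigma=\langle g,F_{J'}\rangle$, by Cauchy--Schwarz it suffices to show that
\begin{equation}\label{dualDec}
\int|F_{J'}|^2U^{2/3}\lesssim_\eps2^{\eps n}\rho^{2/3}\Sigma.
\end{equation}

Let $m=\lceil400/\eps\rceil$ and $D=2^{\lceil n/m\rceil}$. For $0\leq i\leq m$, let $\sigma_i=\max(D^{-i}|J'|,2^{-k})$, so that $\sigma_m=2^{-k}$. Fix a nonzero Schwartz function $\chi$ with $\hat\chi$ supported in $B(0,c)$, where $c$ is a small absolute constant. Define
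\[
\chi_J(p)=c_J\,\chi\big(D^{-2}(p(t_J),\,|J|p'(t_J),\,|J|^2p_2)\big),\qquad\Omega_J=|\chi_J|^6,
\]
with $c_J$ chosen so that $\int\Omega_J=1$.

Let $|J|=\sigma_i$, and let $\tilde J\subset J$ have length $\sigma_{i+1}$. In the normalized coordinates of $\tilde J$, the support of $\hat\chi_J$ lies in $B(0,O(c))$. So $F_{\tilde J}\,\chi_J(p-\cdot)$ has Fourier support in $\Gamma_{\tilde J}(16)$, for each $p$. Theorem \ref{BDThm} now gives the pointwise inequality
\begin{equation}\label{localDec}
(|F_J|^6*\Omega_J)^{1/3}\lesssim_\eps D^{\eps/2}\sum_{\tilde J\subset J}(|F_{\tilde J}|^6*\Omega_J)^{1/3}.
\end{equation}
By Minkowski's inequality in $L^3$, this remains true if $\Omega_J$ is replaced on both sides by its convolution with a probability measure.

For $|J|=\sigma_i$, let $\Omega^{i,J}=\Omega_{J_0}*\cdots*\Omega_{J_{i-1}}$, where $J_r\supset J$ is the dyadic interval of length $\sigma_r$. When $i=0$, this is the Dirac mass. Define
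\[
Z_i=\sum_{J\subset J',\ |J|=\sigma_i}\int(|F_J|^6*\Omega^{i,J})^{1/3}(U*\Omega^{i,J})^{2/3}.
\]
Then $Z_0$ is the left side of \eqref{dualDec}. For $u,v\geq0$ and any probability density $\Omega$, H\"older's inequality gives
\begin{equation}\label{geoMean}
\int u^{1/3}v^{2/3}\leq\int(u*\Omega)^{1/3}(v*\Omega)^{2/3}.
\end{equation}
Applying \eqref{geoMean} with $\Omega=\Omega_J$, and then \eqref{localDec}, we get $Z_i\lesssim_\eps D^{\eps/2}Z_{i+1}$.

It remains to estimate $Z_m$. For $I\subset J$ we have $\int\|q\|_I^{100}\Omega_J(q)\,dq\lesssim D^{200}$. By the triangle inequality for $\|\cdot\|_I$, the same moment of $\Omega^{m,I}$ is $O_m(D^{200})$. Hence, by \eqref{slow},
\[
\Omega^{m,I}*\omega_{I,100}\lesssim_mD^{200}\omega_{I,100}.
\]
Use \eqref{geoMean} once more, with $\Omega$ a multiple of $\omega_{I,100}$. This gives
\[
Z_m\lesssim_mD^{200}\sum_I\int(|F_I|^6*\omega_{I,100})^{1/3}V_I,\qquad V_I=(U*\omega_I)^{2/3}.
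\]
By Cauchy--Schwarz, $|F_I|^2\lesssim|h_I|^2*\omega_{I,20}$. So \eqref{slow} shows that
\[
(|F_I|^6*\omega_{I,100})^{1/3}\lesssim|h_I|^2*\omega_{I,20},\qquad V_I*\omega_{I,20}\lesssim V_I.
\]
Therefore $Z_m\lesssim_mD^{200}\sum_I\int|h_I|^2V_I\leq D^{200}\rho^{2/3}\Sigma$. Finally, $D^{m\eps/2+200}\lesssim_\eps2^{\eps n}$, and \eqref{dualDec} follows.
\end{proof}

We next construct the functions $g$ to which Lemma \ref{weightedDec} will be applied. This is the step in which the scales $k$ are added together.

\begin{lem}\label{heatLem}
In the setting of Lemma \ref{sheetLem}, fix $l,n\geq0$ and $0<\eps\leq1/3$. For $n<k\leq k_*$ and $J\in\cI_{k-n}$, there are functions $g_{J,k}\in L^2$ such that
\begin{equation}\label{sameProj}
P_Ig_{J,k}=P_I\mu_{l,J,k}\quad\text{whenever }(J,J')\in\cW_{k,n},\ I\in\cI_k,\ I\subset J',
\end{equation}
and
\begin{equation}\label{heatBound}
\sum_k\sum_J\int|g_{J,k}|^2(\mu_{l,J,k}*\omega_{J,20})^{-2/3}\lesssim_\eps4^{\eps l}\|\mu\|.
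\end{equation}
If $\mu_{l,J,k}=0$, then $g_{J,k}=0$ and the corresponding term is omitted.
\end{lem}

\begin{proof}
\noindent{\bf Step 1: The heat flow on one sheet.}
Fix $S\in\cS_l$. We work in the coordinates $(p(t_S),p'(t_S),p_2)$, with dual coordinates $\eta$. Let $\partial_1,\partial_2$ be the derivatives in the last two coordinates. For $s\geq1$, let $G_s$ be the Gaussian with
\[
\hat G_s=\exp(-\eta_0^2-s^2\eta_1^2-s^4\eta_2^2).
\]
Put $\nu_{k,s}=\mu_{S,k}*G_s$. Since $\mu$ is admissible, $\nu_{k,s}\lesssim1$. Define
\[
e_k(s)=\int\nu_{k,s}^{1+\eps},\qquad\mathcal F_{k,s}=\nu_{k,s}^{\eps-1}\big(|s\partial_1\nu_{k,s}|^2+|s^2\partial_2\nu_{k,s}|^2\big),
\]
with $\mathcal F_{k,s}=0$ if $\mu_{S,k}=0$. We have $\partial_s\nu_{k,s}=(2s\partial_1^2+4s^3\partial_2^2)\nu_{k,s}$. Integration by parts is justified because $\mu$ has compact support, and it gives
\[
-e_k'(s)\geq\frac\eps s\int\mathcal F_{k,s}.
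\]
The bound $\nu_{k,s}\lesssim1$ also gives
\[
e_k(s)\lesssim\mu(S),\qquad|e_{k+1}(s)-e_k(s)|\lesssim\|\mu_{S,k+1}-\mu_{S,k}\|.
\]
Integrate $-e_k'$ over $[2^{k-n},2^{k-n+1}]$ and sum over $n<k\leq k_*$. The sum telescopes, up to errors controlled by Lemma \ref{sheetLem}(i). We conclude that there are numbers $s_k\in[2^{k-n},2^{k-n+1}]$ for which $\mathcal F_{S,k}:=\mathcal F_{k,s_k}$ satisfies
\begin{equation}\label{fisher}
\sum_{n<k\leq k_*}\int\mathcal F_{S,k}\lesssim_\eps\mu(S).
\end{equation}
Write $\nu_{S,k}=\nu_{k,s_k}$.

\medskip
\noindent{\bf Step 2: Defining $g_{J,k}$.}
Fix $\zeta\in C_c^\infty(\RR^3)$ that vanishes near the line $\eta_1=\eta_2=0$ and equals $1$ on
\[
\{|\eta_0|\leq8,\ C^{-1}\leq|\eta_1|+|\eta_2|^{1/2}\leq C\},
\]
where $C$ is a large absolute constant. Define $g_{S,k}$ by
\[
\hat g_{S,k}=\zeta(\eta_0,s_k\eta_1,s_k^2\eta_2)\,\hat\mu_{S,k},
\]
and let $g_{J,k}$ be the sum of $g_{S,k}$ over the sheets $S\in\cS_l$ with $t_S\in J$. Lemma \ref{freqLem} gives \eqref{sameProj}.

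We can write $\zeta=(i\eta_1\zeta_1+i\eta_2\zeta_2)\hat G_1$ with $\zeta_1,\zeta_2\in C_c^\infty$. So $g_{S,k}$ is a sum of convolutions of $s_k\partial_1\nu_{S,k}$ and $s_k^2\partial_2\nu_{S,k}$ with two kernels. If $t_S\in J\in\cI_{k-n}$, then these kernels are $O(\omega_{J,20})$ by \eqref{normEq}. Cauchy--Schwarz gives
\begin{equation}\label{CSsheets}
|g_{J,k}|^2\lesssim\Big(\omega_{J,20}*\sum_{t_S\in J}\nu_{S,k}^{1-\eps}\Big)\Big(\omega_{J,20}*\sum_{t_S\in J}\mathcal F_{S,k}\Big).
\end{equation}

\medskip
\noindent{\bf Step 3: Estimating the first factor.}
Let $T$ range over the $(k-n)$-boxes with direction $t_J$, and let $p_T$ be the center of $T$. Put
\[
d_T(p)=1+\|p-p_T\|_J,\qquad b_{S,T}=\mu_{S,k}(T)/|T|,\qquad b_T=\sum_{t_S\in J}b_{S,T}.
\]
By \eqref{adm}, $b_T\lesssim1$. We have $\nu_{S,k}\lesssim\sum_Td_T^{-60}b_{S,T}$, and hence $\nu_{S,k}^{1-\eps}\lesssim\sum_Td_T^{-40}b_{S,T}^{1-\eps}$. By Lemma \ref{sheetLem}(ii) and H\"older's inequality,
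\[
\sum_{t_S\in J}b_{S,T}^{1-\eps}\lesssim4^{\eps l}b_T^{1-\eps}\lesssim4^{\eps l}b_T^{2/3}.
\]
Since $\sum_Td_T^{-20}\lesssim1$, the first factor in \eqref{CSsheets} is
\[
\lesssim4^{\eps l}\sum_Td_T^{-20}b_T^{2/3}\lesssim4^{\eps l}\Big(\sum_Td_T^{-20}b_T\Big)^{2/3}\sim4^{\eps l}(\mu_{l,J,k}*\omega_{J,20})^{2/3}.
\]
Insert this into \eqref{CSsheets}, integrate, and sum over $J$ and $k$ using \eqref{fisher}. The sheets of $\cS_l$ are disjoint, so we obtain \eqref{heatBound}.
\end{proof}

We can now prove a precise version of \eqref{sketchBound}.

\begin{prop}\label{coreProp}
If $\mu$ is admissible and $\kappa>0$, then
\[
\sum_{k\geq0}\sum_{I\in\cI_k}\int_{\{\mu*\omega_I\leq\kappa\}}|P_I\mu|^2\lesssim\min(1,\kappa)^{3/5}\|\mu\|.
\]
\end{prop}

\begin{proof}
By \eqref{adm} we may assume that $\kappa\lesssim1$. Put $X_I=\{\mu*\omega_I\leq\kappa\}$. Since $|P_I\mu|\lesssim\mu*\omega_I$, the term $k=0$ is $O(\kappa\|\mu\|)$. Fix $k_*\geq 1$, and define the seminorm
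\[
\mathcal N(\nu)=\Big(\sum_{k=1}^{k_*}\sum_{I\in\cI_k}\int_{X_I}|P_I\nu|^2\Big)^{1/2}.
\]
Note that $\mathcal N(\nu)\lesssim_{k_*}\|\nu\|$. We must show that $\mathcal N(\mu)\lesssim\kappa^{3/10}\|\mu\|^{1/2}$, uniformly in $k_*$.

Apply Lemma \ref{sheetLem}. For $I\in\cI_k$, let $\mu_I^{l,n}$ be the sum of $\mu_{l,J,k}$ over the $O(1)$ pairs $(J,J')\in\cW_{k,n}$ with $I\subset J'$. This sum is empty if $n\geq k$. By \eqref{sheetSum} and the partition property of the Whitney pairs,
\[
\mu^g=\sum_{l,n\geq0}\mu_I^{l,n}\quad\text{for each }I.
\]

Fix $l$ and $n$, and let $\eps=1/480$. For $(J,J')\in\cW_{k,n}$ with $\mu_{l,J,k}\neq0$, put $U=\mu_{l,J,k}*\omega_{J,20}$. Let $I\in\cI_k$ with $I\subset J'$. By \eqref{absorb}, Lemma \ref{sheetLem}(iii), and the inequality $\mu_{l,J,k}\leq\mu$, we have
\[
U*\omega_I\lesssim\mu_{l,J,k}*\omega_I\lesssim\rho:=\min(\kappa,2^{-(l+n)/8})\quad\text{on }X_I.
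\]
Observe that $\rho^{2/3}\leq\kappa^{3/5}2^{-(l+n)/120}$. Apply Lemma \ref{weightedDec} to $g_{J,k}$, and sum over $k$ and $(J,J')$ using Lemma \ref{heatLem}. We obtain
\[
\sum_{k=1}^{k_*}\sum_{I\in\cI_k}\int_{X_I}|P_I\mu_I^{l,n}|^2\lesssim2^{\eps n}4^{\eps l}\rho^{2/3}\|\mu\|\leq2^{-(l+n)/240}\kappa^{3/5}\|\mu\|.
\]
Take square roots and sum over $l$ and $n$. By Minkowski's inequality,
\begin{equation}\label{goodPart}
\mathcal N(\mu^g)\lesssim\kappa^{3/10}\|\mu\|^{1/2}.
\end{equation}

The proof of \eqref{goodPart} used only that $\mu$ is admissible and that $\mu*\omega_I\leq\kappa$ on $X_I$. Both properties pass to $\mu^b$, with the same sets $X_I$. We may therefore apply the argument to $\mu^b$, and continue in this way. After $i$ steps the remainder has mass at most $4^{-i}\|\mu\|$, so its seminorm tends to $0$. The bounds \eqref{goodPart} form a geometric series, and summing it completes the proof.
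\end{proof}

\section{Proof of the volume and projection bounds}

Fix an even function $\varphi\in C_c^\infty([-2,2])$ that equals $1$ on $[-1,1]$. Let $\Pi_j$ be the Fourier multiplier on $\RR^2$ with symbol $\varphi(2^{-j}\eta_0)\varphi(2^{-j}\eta_1)$. Given a measure $\mu$, define
\[
A_j(p)=\sup_{r\geq2^{-j}}(2^jr)^{-1/4}\,\frac{\mu(B(p,r))}{r^2}.
\]
The following proposition implies both Theorem \ref{maxThm} and Theorem \ref{energyThm}.

\begin{prop}\label{mainProp}
Let $\mu\geq0$ be a bounded, compactly supported function on $\RR^3$. Let $j_0\in\ZZ$ and $H>0$, and suppose that $|\Pi_{j_0}\pi_t\mu|\leq H$ for all $t\in[0,1)$. Then
\[
\int_0^1\!\!\int_{\RR^2}(\pi_t\mu-2H)_+^{3/2}\,dw\,dt\lesssim B:=\sum_{j>j_0}\int A_j^{1/2}\,d\mu.
\]
\end{prop}

\begin{proof}
We may assume that $\mu\neq0$. Write $f(t,w)=\pi_t\mu(w)$. Let $\cM$ be the strong maximal operator in $w$, formed with axis-parallel rectangles. It is bounded on $L^{3/2}$. Norms of functions of $(t,w)$ are taken over $[0,1)\times\RR^2$.

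\medskip
\noindent{\bf Step 1: Removing the admissibility hypothesis.}
We claim that
\begin{equation}\label{weightedSum}
\sum_{k\geq0}\sum_{I\in\cI_k}\int|P_I\mu|^2(\mu*\omega_I)^{-1/2}\lesssim\int A_0^{1/2}\,d\mu.
\end{equation}
For $a,b\in\ZZ$, let $\mu_b$ be the restriction of $\mu$ to $\{2^b\leq A_0<2^{b+1}\}$, and let $X_{I,a}=\{2^a\leq\mu*\omega_I<2^{a+1}\}$. Since $A_0(p)=\sup_{r\geq1}r^{-9/4}\mu(B(p,r))$, the measure $2^{-b-4}\mu_b$ is admissible. Proposition \ref{coreProp} with $\kappa=2^{a-b}$ gives
\begin{align*}
2^{-a/2}\sum_I\int_{X_{I,a}}|P_I\mu_b|^2&\lesssim2^{b-a/2}\min(1,2^{a-b})^{3/5}\|\mu_b\|\\
&\leq2^{-|a-b|/10}\,2^{b/2}\|\mu_b\|.
\end{align*}
Take square roots and sum over $b$. Then square and sum over $a$, using Young's inequality on $\ZZ$. The left side of \eqref{weightedSum} is thus $O(\sum_b2^{b/2}\|\mu_b\|)$, which proves the claim.

\medskip
\noindent{\bf Step 2: From planks to projections.}
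Fix $\phi\in C_c^\infty([-1,1]^2)$ whose Fourier transform has no zeros in $[-2,2]^2$. Define $\cK_k$ by
\[
\hat\cK_k(\eta_0,\eta_1)=2^k\eta_1\,\hat\phi(\eta_0,2^k\eta_1).
\]
The kernel $\cK_k$ is supported in $[-1,1]\times[-2^k,2^k]$, and $|\hat\cK_k|^2\lesssim2^k|\eta_1|$. We claim that for $I\in\cI_k$ and $g\in L^1\cap L^2(\RR^3)$,
\begin{equation}\label{plankToProj}
\int_I\int|\cK_k*\pi_tg|^2(\cM f)^{-1/2}\,dw\,dt\lesssim\int|g|^2(\mu*\omega_I)^{-1/2}.
\end{equation}

We have $\widehat{\pi_tg}(\eta_0,\eta_1)=\hat g(\xi)$, where
\begin{equation}\label{slice}
\xi=\eta_0(1,t,t^2)+\eta_1(0,1,2t).
\end{equation}
The map $(t,\eta_0,\eta_1)\mapsto\xi$ has Jacobian $2|\eta_1|$, and it is at most two-to-one where $\eta_1\neq0$. By Plancherel's theorem,
\begin{equation}\label{L2}
\int_I\|\cK_k*\pi_tg\|_2^2\,dt\lesssim2^k\|g\|_2^2.
\end{equation}
Next, suppose that $t\in I$ and $w-\pi_t(p)\in\operatorname{supp}\cK_k$. By \eqref{normEq},
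\begin{align*}
(\mu*\omega_I)(p)&\lesssim8^{-k}\int\big(1+|w_0-w_0'|+2^{-k}|w_1-w_1'|\big)^{-10}f(t,w')\,dw'\\
&\lesssim4^{-k}\cM f(t,w).
\end{align*}
Put $g_a=g\mathbf 1_{X_{I,a}}$. We have just shown that $(\cK_k*\pi_tg_a)(w)=0$ unless $2^a\lesssim4^{-k}\cM f(t,w)$. By Cauchy--Schwarz,
\[
|\cK_k*\pi_tg|^2\lesssim2^{-k}(\cM f)^{1/2}\sum_a2^{-a/2}|\cK_k*\pi_tg_a|^2.
\]
Applying \eqref{L2} to each $g_a$ proves \eqref{plankToProj}.

\medskip
\noindent{\bf Step 3: A Littlewood--Paley decomposition.}
Let $\psi(s)=\varphi(s)-\varphi(2s)$, and define
\[
\beta_0(\eta)=\varphi(\eta_0)\psi(\eta_1),\qquad\beta_k(\eta)=\psi(\eta_0)\psi(2^k\eta_1)\quad(k\geq1).
\]
Almost everywhere, $\sum_k\beta_k$ is the symbol of $\Pi_0-\Pi_{-1}$. Let $\Delta_{j,k}$ be the multiplier with symbol $(\beta_k/\hat\cK_k)(2^{-j}\eta)$. Put
\[
u_{0,k}(t,\cdot)=\cK_k*\pi_t(P_I\mu)\quad\text{for }t\in I\in\cI_k.
\]
If $t\in I$ and $\eta\in\operatorname{supp}\beta_k$, then the symbol of $P_I$ equals $1$ at the point \eqref{slice}. Indeed, for $k\geq1$ this point lies in \eqref{symbolOne}, and for $k=0$ it lies in $B(0,20)$. Consequently $(\Pi_0-\Pi_{-1})f=\sum_k\Delta_{0,k}u_{0,k}$. By \eqref{plankToProj} and \eqref{weightedSum},
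\[
\iint\sum_k|u_{0,k}|^2(\cM f)^{-1/2}\lesssim\int A_0^{1/2}\,d\mu.
\]

Now apply this to the pushforward of $\mu$ under $p\mapsto2^jp$. If $u^{(j)}_{k}$ denotes the resulting function $u_{0,k}$, put $u_{j,k}(t,w)=4^ju^{(j)}_{k}(t,2^jw)$. Changing variables gives $(\Pi_j-\Pi_{j-1})f=\sum_k\Delta_{j,k}u_{j,k}$, and
\begin{align*}
\iint\sum_k|u_{j,k}|^2(\cM f)^{-1/2}&\lesssim2^j\int\sup_{r\geq1}\big(r^{-9/4}\mu(B(p,2^{-j}r))\big)^{1/2}\,d\mu(p)\\
&=\int A_j^{1/2}\,d\mu.
\end{align*}
In the rest of the proof, sums run over $j>j_0$ and $k\geq0$. We have shown that
\begin{equation}\label{decomp}
f=\Pi_{j_0}f+\sum\Delta_{j,k}u_{j,k},\qquad\Big(\sum|u_{j,k}|^2\Big)^{1/2}=G\,(\cM f)^{1/4},
\end{equation}
where $\|G\|_2^2\lesssim B$.

Every sum $\sum\pm\Delta_{j,k}$ satisfies the hypotheses of the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}, with uniform bounds. By Khintchine's inequality and duality,
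\begin{equation}\label{LP}
\Big\|\sum\Delta_{j,k}v_{j,k}\Big\|_s\lesssim\Big\|\Big(\sum|v_{j,k}|^2\Big)^{1/2}\Big\|_s,\qquad s=3/2,\ 2,
\end{equation}
for arbitrary functions $v_{j,k}$.

\medskip
\noindent{\bf Step 4: Absorbing the maximal function.}
Let $Z=\|(f-2H)_+\|_{3/2}$, which is finite, and let $Y=\cM((f-2H)_+)$. Then $\cM f\leq2H+Y$ and $\|Y\|_{3/2}\lesssim Z$. Define
\[
f_1=\sum\Delta_{j,k}(u_{j,k}\mathbf 1_{\{Y\leq H\}}),\qquad f_2=\sum\Delta_{j,k}(u_{j,k}\mathbf 1_{\{Y>H\}}).
\]
By \eqref{decomp}, \eqref{LP}, and H\"older's inequality,
\[
\|f_1\|_2^2\lesssim H^{1/2}B,\qquad\|f_2\|_{3/2}\lesssim\|GY^{1/4}\|_{3/2}\leq\|G\|_2\|Y\|_{3/2}^{1/4}\lesssim B^{1/2}Z^{1/4}.
\]
Since $|\Pi_{j_0}f|\leq H$, we have $(f-2H)_+\leq(|f_1|-H)_++|f_2|$. Furthermore $(|f_1|-H)_+^{3/2}\leq H^{-1/2}|f_1|^2$. Hence
\[
Z\lesssim B^{2/3}+B^{1/2}Z^{1/4},
\]
and so $Z^{3/2}\lesssim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energyThm}]
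First suppose that $\mu$ is a bounded function. We have
\[
A_j(p)^{1/2}\lesssim\int_{2^{-j}}^\infty(2^jr)^{-1/8}\Big(\frac{\mu(B(p,r))}{r^2}\Big)^{1/2}\frac{dr}r,
\]
so $\sum_{j\in\ZZ}\int A_j^{1/2}d\mu\lesssim\cE(\mu)$. Apply Proposition \ref{mainProp} with $H=C4^{j_0}\|\mu\|$, and let $j_0\to-\infty$. The result follows by monotone convergence.

For general $\mu$, Fubini's theorem shows that
\[
\cE(\mu)\sim\int_0^\infty\!\!\int_{\RR^3}\mu(B(p,r))^{3/2}\,dp\,\frac{dr}{r^5}.
\]
The right side is convex and translation invariant. So the mollifications $\mu_i$ of $\mu$ satisfy $\cE(\mu_i)\lesssim\cE(\mu)$. For each $t$ we have $\pi_t\mu_i\to\pi_t\mu$ weakly. We conclude by Fatou's lemma and weak compactness in $L^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxThm}]
Every line of $L$ has $\max(|c|,|d|)\geq1/(2R)$. The rotation $(x,y,z)\mapsto(y,-x,z)$ acts on $\LSL$ by the isometry $(a,b,c,d)\mapsto(b,-a,d,-c)$. After splitting $L$ into two parts, we may therefore assume that $|c|\geq1/(2R)$ for every line.

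Cover $[-R,R]$ by $O(R)$ unit intervals. Translating the variable $t$ by at most $R+1$ acts on polynomials by a linear map of bounded distortion. So it is enough to treat the part of $B(0,R)$ where $0\leq x<1$.

Define
\[
\mu=\delta^{-1}\sum_{\ell\in L}\mathbf 1_{B(p_\ell,C_1\delta)},
\]
where $C_1=C_1(R)$ is large. By Lemma \ref{coordLem}, if $X\in B(0,R)\cap N_{2\delta}(\ell)$ and $\Psi(X)=(t,w)$, then $|w-\pi_t(p_\ell)|\lesssim\delta$. Hence
\begin{equation}\label{domination}
m_L(X)\leq\pi_t\mu(w).
\end{equation}
The measure $\mu$ is supported in a ball of radius $O(1)$. By Lemma \ref{coordLem} and \eqref{ball},
\begin{equation}\label{frostman}
\|\mu\|\sim\delta^2\#L,\qquad\mu(B(p,r))\lesssim\min(r^2,r^3/\delta)\quad\text{for all }r>0.
\end{equation}
It follows that $A_j\lesssim\min(1,(2^j\delta)^{-1/4})$.

Choose $j_0\geq0$ with $2^{j_0}\sim H$. The preimage under $\pi_t$ of a disc of radius $2^{-j_0}$ meets $\operatorname{supp}\mu$ in a set covered by $O(2^{j_0})$ balls of radius $2^{-j_0}$. So this disc has $\pi_t\mu$-measure $O(2^{-j_0})$, and therefore $|\Pi_{j_0}\pi_t\mu|\lesssim H$. Proposition \ref{mainProp} gives
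\[
\iint(\pi_t\mu-CH)_+^{3/2}\lesssim\|\mu\|\sum_{j>j_0}\min(1,(2^j\delta)^{-1/8})\lesssim\log\Big(2+\frac1{H\delta}\Big)\|\mu\|.
\]
By \eqref{domination}, this proves \eqref{truncMax}. To obtain \eqref{fullMax}, take $H=1$ and use $\int_{B(0,R)}m_L\lesssim\delta^2\#L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}(A)]
For each $\ell\in L$, the set $\ell\cap E$ contains $\gtrsim\lambda/\delta$ points that are $4\delta$-separated. Each of them lies in a $\delta$-cube contained in $E\cap N_{2\delta}(\ell)$, and these cubes are disjoint. Thus
\begin{equation}\label{mass}
\lambda\,\delta^2\#L\lesssim\int_Em_L.
\end{equation}
By \eqref{domination} and \eqref{frostman}, $m_L\lesssim\delta^{-1}$ on $B(0,R)$. So $|E|\gtrsim\lambda\delta(\delta^2\#L)$.

Next apply \eqref{truncMax} with $H=\lambda^{-2}$. By \eqref{mass} and H\"older's inequality,
\[
\lambda\,\delta^2\#L\lesssim\lambda^{-2}|E|+|E|^{1/3}\big(\log(2+\lambda^2/\delta)\,\delta^2\#L\big)^{2/3}.
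\]
Whichever term on the right is larger, we obtain $|E|\gtrsim\lambda^3\log^{-2}(2+\lambda^2/\delta)(\delta^2\#L)$. Adding the two lower bounds gives \eqref{mainBound}.
\end{proof}

\begin{rem}\label{noBall}
Inequality \eqref{domination} does not use the ball condition. Applying Theorem \ref{energyThm} to the same measure $\mu$ shows that every finite set $L\subset\LSL\cap B(0,R)$ satisfies
\[
\int_{B(0,R)}m_L^{3/2}\lesssim\delta^2\sum_{\ell\in L}\int_\delta^\infty\Big(\frac{\#(L\cap B(\ell,r))}{(r/\delta)^2}\Big)^{1/2}\frac{dr}r.
\]
\end{rem}

\section{Examples attaining the bounds}\label{sharpSec}

In this section we prove Theorem \ref{mainThm}(B). Let $\mathcal D=[1,2]\times[0,1]$. Given a function $F\colon\mathcal D\to[-2,0]$, consider the polynomials $p$ with $(p_1,p_2)\in\mathcal D$ and $p_0=F(p_1,p_2)$. Let $\Sigma_F$ be the set of all points $(t,\pi_t(p))$, where $p$ is such a polynomial and $0\leq t\leq\lambda$.

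\begin{prop}\label{exampleProp}
For $0<\delta\leq1/2$ and $\delta\leq\lambda\leq1$, there is a function $F$ such that $|N_{C\delta}(\Sigma_F)|\lesssim_C\Phi(\lambda,\delta)$ for every $C\geq1$.
\end{prop}

\begin{proof}
\noindent{\bf Case 1: $\lambda^2\leq2\delta$.}
Take $F=0$. Then $p(t)-tp'(t)=-p_2t^2=O(\delta)$ for $0\leq t\leq\lambda$. Every point $(t,w)\in N_{C\delta}(\Sigma_F)$ thus satisfies $|t|\lesssim\lambda$, $|w_1|\lesssim1$, and $|w_0-tw_1|\lesssim\delta$. This region has volume $O(\lambda\delta)$.

\medskip
\noindent{\bf Case 2: $\lambda^2>2\delta$.}
Let $N\geq1$ be the largest integer with $2^NN^2\leq\lambda^2/\delta$, and put $\sigma=\lambda/N$. Then
\[
N\sim\log(2+\lambda^2/\delta),\qquad\delta\leq\sigma^22^{-N}.
\]
For $i\geq0$, let $s_i=(i+\frac12)\sigma$ and $h_i=\sigma2^{-i}$. The number $p'(s_i)=p_1+2p_2s_i$ does not depend on $p_0$. Write it as $a_i+r_i$, with $a_i\in h_i\ZZ$ and $0\leq r_i<h_i$. Define
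\[
F(p_1,p_2)=-\sigma\sum_{i\geq0}r_i\in[-2\sigma^2,0].
\]

Fix $0\leq j<N$. The midpoint rule is exact for the linear function $p'$, so
\begin{equation}\label{midpoint}
p(j\sigma)=F+\sigma\sum_{i<j}p'(s_i)=\sigma\sum_{i<j}a_i+O(\sigma^22^{-j}).
\end{equation}
Partition $\mathcal D$ into cells according to the value of $(a_0,\ldots,a_{j+1})$.

We first count the cells. They are cut out by the families of lines $\{p_1+2p_2s_i\in h_i\ZZ\}$, for $0\leq i\leq j+1$. The $i$-th family has $O(\sigma^{-1}2^i)$ lines that meet $\mathcal D$. Let $i'<i$. Along the part in $\mathcal D$ of a line from the $i$-th family, $p'(s_{i'})$ varies by at most $2(i-i')\sigma$. So this line crosses at most $1+2(i-i')2^{i'}$ lines of the $i'$-th family inside $\mathcal D$. In total, it crosses $O(2^i)$ lines from earlier families. The number of cells is at most a constant times the number of lines plus the number of crossing pairs. Hence there are
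\[
\lesssim\sum_{i\leq j+1}\sigma^{-1}4^i\lesssim\sigma^{-1}4^j
\]
cells.

On one cell, $p'(s_j)$ and $p'(s_{j+1})$ each vary by at most $\sigma2^{-j}$. So $p_2$ varies by at most $2^{-j}$. For fixed $t\in[j\sigma,(j+1)\sigma]$, it follows that $p'(t)$ varies by $O(\sigma2^{-j})$. By \eqref{midpoint}, the quantity
\[
p(t)-(t-j\sigma)p'(t)=p(j\sigma)-p_2(t-j\sigma)^2
\]
varies by $O(\sigma^22^{-j})$. Consider the part of $\Sigma_F$ that comes from this cell and has $t\in[j\sigma,(j+1)\sigma]$. Since $\delta\leq\sigma^22^{-j}$, its $C\delta$-neighborhood has volume
\[
\lesssim_C\sigma\cdot\sigma2^{-j}\cdot\sigma^22^{-j}.
\]
Summing over the cells gives $O_C(\sigma^3)$. Summing over $j$ then gives $O_C(N\sigma^3)=O_C(\lambda^3/N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}(B)]
Let $F$ be given by Proposition \ref{exampleProp}. For $(c,d)\in[1,2]\times[-1,0]$, put $p_1=2/c$, $p_2=-d/c$, and $p_0=F(p_1,p_2)$. Formula \eqref{inverse} gives a line $\ell\in\LSL\cap B(0,10)$ with direction $(c,d,1)$ and $p_\ell=p$. By Lemma \ref{coordLem}, the set $\Psi^{-1}(\Sigma_F)$ contains a segment of $\ell$ of length at least $\lambda$.

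Let $L$ consist of those lines for which $(c,d)\in(1,0)+10\delta\ZZ^2$. Then $\#L\sim\delta^{-2}$, the directions are $\delta$-separated, and \eqref{ball} holds. Let $E$ be the union of the grid $\delta$-cubes that meet $\Psi^{-1}(\Sigma_F)$. We have $E\subset B(0,10)$ and $\Psi(E)\subset N_{C\delta}(\Sigma_F)$ for an absolute constant $C$. Therefore $|E|\lesssim\Phi(\lambda,\delta)$.
\end{proof}

Finally, take $\lambda=1$ in this example. By \eqref{mass} and H\"older's inequality,
\[
\int_Em_L^{3/2}\gtrsim|E|^{-1/2}\gtrsim\log(1/\delta).
\]
So \eqref{fullMax} is also sharp.

\end{document}
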